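\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Isometric foldings of hyperbolic manifolds\\ and their deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify up to deformation the isometric foldings (piecewise isometries) $f:M\to N$, where $M$ is a closed hyperbolic manifold, $N$ is a complete hyperbolic manifold, and $2\le\dim M\le\dim N$. Two foldings can be deformed into each other through foldings if and only if they are homotopic. Moreover, if a homotopy class contains a folding, then its foldings have the weak homotopy type of the whole class and are dense among its $1$-Lipschitz mappings. We also show that a folding with compact faces exists exactly when the class contains a strict contraction. This leads to a description, in terms of foldings, of proper actions of cocompact lattices on ${\rm PO}(n,1)$.
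\end{abstract}

\tableofcontents

\section{Introduction}

Brehm \cite{Brehm} proved that the Kirszbraun extension of a mapping of a finite set can be chosen to be an isometric folding\footnote{See Definition~\ref{fold}. The model example is a sheet of paper folded flat, with the layers allowed to pass through each other.}. His theorem is usually quoted for Euclidean spaces. Its hyperbolic form, whose proof we include in Section~\ref{aux}, reads as follows.

\begin{theorem}\label{BrehmThm}
Suppose that $n\le m$ and that points $a_1,\dots,a_p\in\mathbb H^n$ and $b_1,\dots,b_p\in\mathbb H^m$ satisfy
$$
d(b_i,b_j)\le d(a_i,a_j),\quad i,j=1,\dots,p.
$$
Then every polytope $D\subset\mathbb H^n$ containing all $a_i$ admits an isometric folding $f:D\to\mathbb H^m$ with $f(a_i)=b_i$ for all $i$.
\end{theorem}

Foldings of polyhedra into a model space were constructed by Zalgaller \cite{Zal}, and Krat \cite{Krat} and Akopyan \cite{Ako} showed that they approximate $1$-Lipschitz mappings; see \cite{PY} for an exposition. For the much wider class of length-preserving mappings, see \cite[Section~2.4.11]{Gromov} and \cite{KSS}.

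The study of isometric foldings between Riemannian manifolds goes back to Robertson \cite{Rob}. The problem of classifying them up to deformation asks when two foldings $M\to N$ can be joined by a continuous path of foldings. It was considered for simply connected surfaces in \cite{Breda} and \cite{BS}; the latter article deforms special classes of foldings of the $2$-sphere to the standard one. We know of no earlier answer for closed hyperbolic manifolds. Theorem~\ref{BrehmThm} is insufficient there, since the lift of a mapping must be changed equivariantly, and the changes made in different places interfere with each other.

We solve the problem for closed hyperbolic $M$ and complete hyperbolic $N$ with $2\le\dim M\le\dim N$. The answer is that \emph{two foldings can be deformed into each other if and only if they are homotopic}. More precisely, if a homotopy class $\cH$ of continuous mappings $M\to N$ contains a folding, then the inclusion
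$$
\{f\in\cH\mid f\text{ is an isometric folding}\}\hookrightarrow\cH
$$
is a weak homotopy equivalence, and every $1$-Lipschitz mapping in $\cH$ is a uniform limit of foldings (Theorem~\ref{manif}). This follows from the main Theorem~\ref{main}, which treats arbitrary representations of $\pi_1(M)$. The principal tool is Lemma~\ref{shadow}, by which a local change of a $1$-Lipschitz mapping can be imitated by a deformation of foldings.

In Theorem~\ref{exist} we show that a folding with compact faces exists if and only if the class contains a mapping with Lipschitz constant less than~$1$. The closest earlier result is due to Gu\'eritaud, Kassel, and Wolff \cite{GKW}, see Remark~\ref{remGKW}. Throughout the article we use the theory of equivariant Lipschitz mappings of Gu\'eritaud and Kassel \cite{GK}.

\section{Preliminaries}

\subsection{Short mappings and foldings}

Put $X=\mathbb H^n$ and $Y=\mathbb H^m$, where $2\le n\le m$. We use the hyperboloid model, in which $\cosh d(x,x')=-\langle x,x'\rangle$. The convex hull of $a_0,\dots,a_p\in X$ consists of the points of $X$ of the form $\sum\lambda_ia_i$ with $\lambda_i\ge0$. Such a hull is called a \emph{polytope}. Denote the open ball by $B(x,r)$ and its boundary by $S(x,r)$.

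A mapping is \emph{short} whenever it is $1$-Lipschitz. A set is \emph{taut} for a mapping $f$ whenever $f$ preserves the distances between its points.

\begin{definition}\label{fold}
Let $D$ be either $X$ or a polytope in $X$. Call $f:D\to Y$ an \emph{isometric folding}, or just a \emph{folding}, whenever $D$ is the union of a locally finite family of taut polytopes\footnote{Robertson \cite{Rob} starts from the requirement that piecewise geodesic paths go to piecewise geodesic paths of the same length, and then describes the singular set. We take the polyhedral description as the definition.}. A mapping of hyperbolic manifolds is a folding whenever its lift to the universal covers is.
\end{definition}

Every folding is short. For mappings of $X$, both properties are local.

Say that two pairs $(a,b),(a',b')\in X\times Y$ are \emph{compatible} whenever $d(b,b')\le d(a,a')$.

\begin{proposition}\label{compar}
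Suppose that $a_0,\dots,a_p\in X$ and $b_0,\dots,b_p\in Y$ satisfy $d(a_i,a_j)=d(b_i,b_j)$ for all $i$ and $j$. Take $x=\sum\lambda_ia_i\in X$ with $\lambda_i\ge0$. Then $y=\sum\lambda_ib_i$ lies in $Y$, and the following hold.
\begin{itemize}
\item[\rm(1)] A pair compatible with all $(a_i,b_i)$ is compatible with $(x,y)$.
\item[\rm(2)] If $f$ is a short mapping of a convex set and $f(a_i)=b_i$ for all $i$, then $f(x)=y$. Thus, the convex hull of a taut set is taut, and the values of $f$ on the set determine its values on the hull.
\item[\rm(3)] If, in the situation of {\rm(2)}, all $\lambda_i$ are positive and $\{x,a\}$ is taut for $f$, then so is $\{a,a_0,\dots,a_p\}$.
\end{itemize}
\end{proposition}

\begin{proof}
The two systems of vectors have the same Gram matrix, and so $y\in Y$. By bilinearity, every pair $(a,b)$ satisfies
$$
\cosh d(x,a)-\cosh d(y,b)=\sum_i\lambda_i\big(\cosh d(a_i,a)-\cosh d(b_i,b)\big).
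$$
This gives (1). Applying (1) to the pair $(x,f(x))$, we obtain (2). In (3), for $b=f(a)$ the left-hand side vanishes while all terms on the right are nonnegative; hence, they all vanish.
\end{proof}

\subsection{Equivariant mappings}

Consider a closed hyperbolic manifold $M=\Gamma\backslash X$ and an arbitrary homomorphism $\rho:\Gamma\to{\rm Isom}(Y)$. Fix $r_0>0$ such that
$$
d(x,\gamma x)>4r_0\quad\text{for all }x\in X\text{ and }\gamma\in\Gamma\setminus\{1\}.
$$
A mapping $f:X\to Y$ is \emph{equivariant} whenever $f\circ\gamma=\rho(\gamma)\circ f$ for all $\gamma\in\Gamma$. Denote by
$$
\cF\subset\cS\subset\cC
$$
the spaces of equivariant foldings, equivariant short mappings, and equivariant continuous mappings, with the metric $d(f,g)=\max_xd(f(x),g(x))$.

The local Lipschitz constant $\Lip_xf=\inf_{r>0}\Lip(f|_{B(x,r)})$ is upper semicontinuous in $x$, and its supremum over $X$ equals $\Lip(f)$. The \emph{stretch locus} of $f\in\cS$ is the closed invariant set
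$$
E(f)=\{x\in X\mid\Lip_xf=1\}.
$$
Since $M$ is compact, on each closed invariant set disjoint from $E(f)$ we have $\Lip_xf\le1-\theta$ for some $\theta\in(0;1)$.

Write $|\gamma|=\inf_xd(x,\gamma x)$ for the translation length of an isometry. We need the following results\footnote{In \cite{GK} the source and the target have the same dimension, and the group is geometrically finite. For $m>n$, regard $\Gamma$ as a convex cocompact group acting on $\mathbb H^m\supset X$, and use the restriction to $X$ and the nearest point projection onto $X$.}.

\begin{proposition}[{\cite{Val}, \cite[Theorem 1.6]{GK}}]\label{Kirsz}
Every short mapping from a subset of $X$ to $Y$ extends to a short mapping of $X$. If the subset is invariant and the mapping is equivariant with Lipschitz constant equal to~$1$, then the extension can be chosen in $\cS$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 1.8]{GK}}]\label{GKcrit}
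There exists $h\in\cS$ with $\Lip(h)<1$ if and only if
\begin{equation}\label{ratio}
\sup_{\gamma\ne1}\frac{|\rho(\gamma)|}{|\gamma|}<1.
\end{equation}
For $m=n$ this holds if and only if the action $\gamma\cdot\xi=\rho(\gamma)\,\xi\,\gamma^{-1}$ of $\Gamma$ on ${\rm PO}(n,1)={\rm Isom}(X)$ is properly discontinuous and $|\rho(\gamma)|<|\gamma|$ for at least one $\gamma$.
\end{proposition}

\subsection{Barycenters}\label{bary}

Take finitely or countably many points $y_i\in Y$ and weights $\lambda_i\ge0$ with $\sum\lambda_i=1$ and $\sum\lambda_id(y_1,y_i)^2<\infty$. Their \emph{barycenter} $\bigoplus\lambda_iy_i$ is the unique minimum point of $\sum\lambda_id(\cdot,y_i)^2$. It depends only on the measure $\sum\lambda_i\delta_{y_i}$, and is a $1$-Lipschitz function of this measure in the Kantorovich metric \cite[Theorem 6.3]{Sturm}. In particular, finite barycenters are continuous in the weights, and
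\begin{equation}\label{contr}
d\Big(\bigoplus\lambda_iy_i,\bigoplus\lambda_iy_i'\Big)\le\sum\lambda_id(y_i,y_i').
\end{equation}
For points of one line the barycenter is the usual weighted mean.

Barycenters of mappings are taken pointwise. If $f_i\in\cS$, then \eqref{contr} shows that $f=\bigoplus\lambda_if_i\in\cS$. It also shows that, for each $i$ with $\lambda_i>0$, we have $E(f)\subset E(f_i)$ and every set taut for $f$ is taut for $f_i$.

\section{An auxiliary construction}\label{aux}

The next construction is the inductive step of Brehm \cite{Brehm}, see also \cite[Chapter 2]{PY}. We give the details because we need its locality and its continuous dependence on the data.

\begin{proposition}\label{pin}
Let $D$ be $X$ or a polytope, and let $f:D\to Y$ be short. Fix a ball $\overline{B(a,R)}\subset D$, and suppose that $b\in Y$ satisfies
\begin{equation}\label{adm}
d(b,f(x))\le R\quad\text{for all }x\in S(a,R).
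\end{equation}
Then the set $\Omega=\{x\in D\mid d(b,f(x))>d(a,x)\}$ lies in $B(a,R)$, and:
\begin{itemize}
\item[\rm(1)] there is a unique short $f':D\to Y$ with $f'(a)=b$ and $f'=f$ outside~$\Omega$;
\item[\rm(2)] if $f$ is a folding, then so is $f'$;
\item[\rm(3)] $f'$ depends continuously on the pair $(f,b)$ subject to \eqref{adm}, in the topology of locally uniform convergence.
\end{itemize}
\end{proposition}

\begin{proof}
For $x\notin B(a,R)$ the segment $[a,x]$ meets $S(a,R)$, and the triangle inequality gives $x\notin\Omega$.

(1) If $b=f(a)$, then $\Omega=\varnothing$ and $f'=f$. Otherwise $a\in\Omega$. The pair $(a,b)$ and the pairs $(z,f(z))$ with $z\notin\Omega$ are mutually compatible; call them the old pairs. Given $x\in\Omega\setminus\{a\}$, let $z$ be the first point beyond $x$ on the ray from $a$ through $x$ which lies outside $\Omega$. Then
\begin{equation}\label{exit}
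x\in[a,z],\qquad d(b,f(z))=d(a,z)\le R.
\end{equation}
The only possible value of $f'(x)$ is the point of $[b,f(z)]$ at distance $d(a,x)$ from $b$. With this choice, claim~(1) of Proposition~\ref{compar} shows that $(x,f'(x))$ is compatible with all old pairs. A second application shows that any two new pairs are compatible. Thus, $f'$ is short.

(2) Consider the finitely many taut polytopes $P$ of $f$ which meet $\overline{B(a,R)}$. By Proposition~\ref{compar}, the function $\cosh d(a,x)-\cosh d(b,f(x))$ is linear in $x\in P$. Therefore, $P\setminus\Omega$ and the zero set $P_0\subset P$ of this function are polytopes, possibly empty. The set $\{a\}\cup P_0$ is taut for $f'$, and so is its convex hull. By \eqref{exit}, these hulls cover $\Omega$.

(3) Suppose that $(f_j,b_j)\to(f,b)$, and denote the corresponding sets by $\Omega_j$. By the Arzel\`a--Ascoli theorem we may assume that $f_j'$ converge to a short mapping $\varphi$. Since $\varphi(a)=b$, by uniqueness it suffices to verify that $\varphi(x)=f(x)$ for $x\notin\Omega\cup\{a\}$. This is clear if $x\notin\Omega_j$ for infinitely many~$j$. Otherwise the points $z_j$ of \eqref{exit} accumulate at a point $z$ with $x\in[a,z]$, $\varphi(z)=f(z)$, and $d(b,f(z))=d(a,z)$. Both $\varphi(x)$ and $f(x)$ lie within $d(a,x)$ of $b$ and within $d(x,z)$ of $f(z)$. There is only one such point.
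\end{proof}

We say that $f'$ results from $f$ by \emph{pinning $a$ to $b$} with radius $R$.

\begin{remark}\label{eqpin}
Suppose that $f:X\to Y$ is equivariant under a subgroup $\Gamma'\subset\Gamma$ and $R\le2r_0$. The closed balls of radius $R$ centered at the points of $\Gamma'a$ are disjoint, and so we can pin $\gamma a$ to $\rho(\gamma)b$ for all $\gamma\in\Gamma'$ at once. The result is short and $\Gamma'$-equivariant, and claims (2) and (3) persist. If $b=g(a)$ for a short $\Gamma'$-equivariant mapping $g$, then pinning does not change $f$ at the points where $f=g$.
\end{remark}

\begin{proof}[Proof of Theorem {\rm\ref{BrehmThm}}]
Choose balls $B(o,R)\subset X$ and $B(o',R)\subset Y$ containing all $a_i$ and all $b_i$ respectively. We may enlarge $D$ so that it contains $\overline{B(o,3R)}$.

First we shrink the range of an isometric embedding $\iota:D\to Y$ by repeated reflections\footnote{The real-valued form of this device is the Lipschitz refinement of \cite[Lemma 4.2]{PV}.}. Take a simplex $\Delta\subset B(o',R)$ with $o'$ in its interior. For each facet of $\Delta$, consider the mapping of $Y$ which fixes the half-space containing $\Delta$ and reflects the opposite half-space onto it. The composition $\Psi$ of these mappings does not increase the distance to $o'$, and decreases it strictly outside $\Delta$. By compactness, $\Psi^j(\iota(D))\subset B(o',R)$ for some $j$. The mapping $\Psi^j\circ\iota$ is a folding.

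Now pin $a_i$ to $b_i$ with radius $2R$ for $i=1,\dots,p$ in turn. The image stays in the convex set $B(o',R)$, and so \eqref{adm} always holds. The values at the points pinned earlier are retained, because the pairs $(a_i,b_i)$ are compatible.
\end{proof}

\section{A homotopy description of the space of foldings}

Any two mappings in $\cS$ are joined by a segment of barycenters, so that $\cS$ is either empty or contractible. A barycenter of foldings, however, is in general not a folding. Nevertheless, the homotopy groups of $\cF$ vanish as well.

\begin{theorem}\label{main}
Given a closed hyperbolic manifold $M=\Gamma\backslash\mathbb H^n$ and a homomorphism $\rho:\Gamma\to{\rm Isom}(\mathbb H^m)$, where $2\le n\le m$, suppose that $\cF\neq\varnothing$. Then:
\begin{itemize}
\item[\rm(1)] $\cF$ is dense in $\cS$;
\item[\rm(2)] every continuous mapping of a compact metric space into $\cF$ is homotopic in $\cF$ to a constant one.
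\end{itemize}
In particular, any two equivariant foldings are joined by a path of equivariant foldings.
\end{theorem}

We begin with the lemma which transfers local changes from short mappings to foldings.

\begin{lemma}\label{shadow}
For every open ball $B\subset X$ of radius $r\le r_0$ and every $\varepsilon>0$ there is a continuous mapping
$$
\cS\times\cS\times[0;1]\ni(g,u,s)\mapsto\Theta_s(g,u)\in\cS
$$
with the following properties:
\begin{itemize}
\item[\rm(a)] $\Theta_0(g,u)=g$, and $\Theta_s(g,u)=g$ outside $\Gamma B$ for all $s$;
\item[\rm(b)] if $g\in\cF$, then $\Theta_s(g,u)\in\cF$;
\item[\rm(c)] if $u=g$ outside $\Gamma B$, then $d(\Theta_1(g,u),u)<\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose an $\varepsilon/3$-net $a_1,\dots,a_p$ in $B$. Put $g_0=g$ and suppose that $g_{i-1}\in\cS$ has been constructed. Put $K_i=\partial B\cup\{a_1,\dots,a_{i-1}\}$ and
$$
\psi(y)=\max_{x\in K_i}\big(d(y,g_{i-1}(x))^2-d(a_i,x)^2\big),\qquad C_i=\{y\in Y\mid\psi(y)\le0\}.
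$$
The set $C_i$ is compact and convex, and contains $g_{i-1}(a_i)$. For $b\in C_i$ the pair $(a_i,b)$ is compatible with $(x,g_{i-1}(x))$ for all $x\in K_i$. The same holds for all $x\notin B$, since $[a_i,x]$ meets $\partial B$. Hence, we can pin $a_i$ to $b$ equivariantly with radius $2r$, and this changes nothing on $K_i$ or outside $\Gamma B$.

Let $b_i$ be the point of $C_i$ nearest to $u(a_i)$. As $b$ runs over the segment from $g_{i-1}(a_i)$ to $b_i$, pinning produces a path from $g_{i-1}$ to a mapping which we call $g_i$. Define $s\mapsto\Theta_s(g,u)$ as the concatenation of these $p$ paths. Properties (a) and (b) follow from Proposition~\ref{pin}. If $u=g$ outside $\Gamma B$, then by induction $g_{i-1}=u$ on $K_i$, whence $u(a_i)\in C_i$ and $b_i=u(a_i)$. Thus, $g_p=u$ on the net, and (c) follows.

To prove continuity, it suffices to verify that $C_i$ depends continuously on $g_{i-1}$ in the Hausdorff metric; then $b_i$ is continuous by the uniqueness of the nearest point. Replace $g_{i-1}$ by a mapping in $\cS$ at distance $\delta$ from it, and denote the new objects by $\widetilde\psi$ and $\widetilde C_i$. Every $y\in C_i$ satisfies $\widetilde\psi(y)\le\delta(4r+\delta)$. Suppose that $y\notin\widetilde C_i$, and let $\tilde y$ be the point of $\widetilde C_i$ nearest to $y$. The midpoint $z$ of $[y,\tilde y]$ lies outside $\widetilde C_i$. The CAT(0) inequality for squared distances yields
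$$
0<\widetilde\psi(z)\le\tfrac12\widetilde\psi(y)+\tfrac12\widetilde\psi(\tilde y)-\tfrac14d(y,\tilde y)^2.
$$
Therefore, $d(y,\tilde y)^2\le2\delta(4r+\delta)$. The roles of $C_i$ and $\widetilde C_i$ are symmetric, and the claim follows.
\end{proof}

By a \emph{family} we mean a continuous mapping $t\mapsto f_t$ of a compact metric space $T$ into $\cS$. Distances between families are uniform in $t$. A single mapping is a family over a point.

\begin{definition}
Take $r\le r_0$. Families $f^0,\dots,f^l$ form an \emph{$r$-chain} whenever there are open balls $B_1,\dots,B_l$ of radius $r$ such that $f^i_t=f^{i-1}_t$ outside $\Gamma B_i$ for all $i$ and $t$. In this case $f^0$ and $f^l$ are called \emph{$r$-linked}.
\end{definition}

If finitely many families are $r$-linked to $g$, then so is their barycenter, even with weights depending continuously on $t$. Indeed, write $g=\bigoplus\lambda_jg$ and let the entries run through their chains one after another.

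\begin{corollary}\label{chain}
For every $r$-chain $f^0,\dots,f^l$ and every $\varepsilon>0$ there are mappings $\Theta^1,\dots,\Theta^l$ as in Lemma~{\rm\ref{shadow}}, associated with the balls of the chain, such that the families
$$
g^0=f^0,\qquad g^i=\Theta^i_1(g^{i-1},f^i)
$$
satisfy $d(g^i,f^i)<\varepsilon$ for all $i$.
\end{corollary}

\begin{proof}
Put $\varepsilon_l=\varepsilon$ and argue backwards. Given $\varepsilon_i$, take $\Theta^i$ for $B_i$ and $\varepsilon_i$. By (c), continuity, and the compactness of $T$, there is $\varepsilon_{i-1}\in(0;\varepsilon]$ such that $d(g,f^{i-1}_t)<\varepsilon_{i-1}$ implies $d(\Theta^i_1(g,f^i_t),f^i_t)<\varepsilon_i$.
\end{proof}

Next we describe the part of a folding which local changes cannot affect. A \emph{face} of $g\in\cF$ is a set with nonempty interior of the form $P=\{x\mid g(x)=\iota(x)\}$, where $\iota:X\to Y$ is an isometric embedding. The faces are closed, convex by Proposition~\ref{compar}, and cover $X$. They form a locally finite family, because $\iota$ is determined by its restriction to any open set.

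The group $\Gamma$ permutes the faces. By local finiteness and the compactness of $M$, there are finitely many orbits, and the stabilizer $\Gamma_P$ acts cocompactly on $P$. Hence, the ideal boundary $\Lambda_P$ of $P$ is the limit set of $\Gamma_P$. The \emph{core} $Z_P\subset P$ is the convex hull of $\Lambda_P$ in $X$. Since every nontrivial element of $\Gamma$ is hyperbolic, there are three cases:
\begin{itemize}
\item $\Gamma_P$ is trivial, $P$ is compact, and $Z_P=\varnothing$;
\item $\Gamma_P$ is infinite cyclic and $Z_P$ is a line;
\item $\Gamma_P$ is nonelementary, in which case we call $Z_P$ \emph{nonelementary}.
\end{itemize}
A \emph{free line} is a core which is a line and lies in no nonelementary core. Denote the union of all cores by $Z$. This set is closed and invariant.

\begin{lemma}\label{cores}
For $g\in\cF$ the following hold.
\begin{itemize}
\item[\rm(a)] Every closed convex set without extreme points which is taut for $g$ lies in $Z$.
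\item[\rm(b)] Every free line $\ell$ is at positive distance from $Z\setminus\ell$.
\item[\rm(c)] Every $h\in\cS$ coincides with $g$ on the nonelementary cores. On each free line, $h$ is the composition of $g$ with a translation of this line.
\item[\rm(d)] The set $Z$ is the same for all $g\in\cF$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Delta$ be a taut ideal simplex of positive dimension, and suppose that a point $x$ of its relative interior lies in a face $P=\{g=\iota\}$. We claim that $\Delta\subset Z_P$. Every $z\in\Delta\setminus\{x\}$ is an endpoint of a segment in $\Delta$ with $x$ in its interior. By claim~(3) of Proposition~\ref{compar}, $\{z,p\}$ is taut for every $p\in P$. Thus, $\langle g(z)-\iota(z),\iota(p)\rangle=0$ for $p\in P$, and by linearity for all $p\in X$. Taking $p=z$, we find that $g(z)=\iota(z)$. Hence, $\Delta\subset P$, and the vertices of $\Delta$ lie in $\Lambda_P$, as claimed.

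(a) In the Klein model, the closure of the set is the convex hull of its extreme points, and they all lie at infinity. Therefore, each point of the set lies in the relative interior of a taut ideal simplex, and the claim applies.

(b) If $\ell$ meets a core, then by the claim it lies in this core, and so equals it. Thus, $Z\setminus\ell$ is a locally finite union of cores and is closed. It remains to note that the stabilizer of $\ell$ preserves $Z\setminus\ell$ and acts cocompactly on $\ell$.

(c) Let $\ell\subset P$ be the axis of $\gamma\in\Gamma_P\setminus\{1\}$. The isometry $\rho(\gamma)$ translates the line $g(\ell)$ by $|\gamma|$, and moves all other points of $Y$ farther. For $x\in\ell$ we have $d(h(x),\rho(\gamma)h(x))\le|\gamma|$; hence, $h(\ell)\subset g(\ell)$. A short mapping of $\mathbb R$ commuting with a nontrivial translation is a translation. Thus, on $\ell$ the mapping $h$ is the composition of $g$ with a translation by at most $d(g,h)$. This settles the case of a free line.

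If $\Gamma_P$ is nonelementary, then the pairs of endpoints of its axes are dense in $\Lambda_P\times\Lambda_P$. By continuity, the same description of $h$ holds on the line joining any two points $\xi\ne\eta$ of $\Lambda_P$, with a translation by some amount $e(\xi,\eta)=-e(\eta,\xi)$ towards $\eta$. Lines with a common endpoint $\eta$ are asymptotic and $h$ is short; therefore, $e(\xi,\eta)=e(\eta)$ is independent of $\xi$. Since $e(\eta)=-e(\xi)$ for all $\xi\neq\eta$ and $\Lambda_P$ has at least three points, $e=0$. Thus, $h=g$ on all these lines, and by Proposition~\ref{compar} on their closed convex hull $Z_P$.

(d) By (c), the cores of one folding are taut for any other. They have no extreme points, and so (a) applies.
\end{proof}

For the rest of this section, fix a folding $g_*\in\cF$ and representatives $\ell_1,\dots,\ell_k$ of the orbits of its free lines, parametrized by arc length\footnote{The cases $k=0$ and $Z=\varnothing$ are allowed. We regard $\mathbb R^0$ as a point and put $d(x,\varnothing)=\infty$.}. Define the \emph{shift} $c:\cS\to\mathbb R^k$ by
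$$
h(\ell_i(s))=g_*\big(\ell_i(s+c_i(h))\big),\quad s\in\mathbb R.
$$
It is $1$-Lipschitz for the maximum norm $|\cdot|$ on $\mathbb R^k$, and takes barycenters to weighted means. Two mappings in $\cS$ coincide on $Z$ if and only if they have the same shift. Mappings which coincide outside $\Gamma B$, where $B$ has radius at most $r_0$, have the same shift, since $\Gamma B$ contains no line. Put
$$
\cS^\circ=\{f\in\cS\mid E(f)\subset Z\}.
$$

\begin{lemma}\label{reach}
Take $g\in\cF$ and $r\le r_0$. Denote by $\cR$ the closure in $\cS$ of the set of mappings $r$-linked to $g$. Then $\cR\cap\cS^\circ\ne\varnothing$ and
$$
\cR=\{h\in\cS\mid c(h)=c(g)\}.
$$
\end{lemma}

\begin{proof}
{\bf Step 1.}
The shift is constant on $\cR$. The set $\cR$ is stable under finite barycenters and, being closed, under countable ones. It is also stable under local changes. Indeed, suppose that $u\in\cR$ and $u'\in\cS$ coincide outside $\Gamma B$, where $B$ has radius $r$. If $u_j\to u$ are $r$-linked to $g$, then so are $\Theta_1(u_j,u')$, and their limit is within $\varepsilon$ of $u'$. Since $\varepsilon$ in Lemma~\ref{shadow} is arbitrary, $u'\in\cR$.

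By the Lindel\"of property, countably many mappings $u_1=g,u_2,\dots$ in $\cR$ satisfy $\bigcap_jE(u_j)=\bigcap_{u\in\cR}E(u)$. Let $f\in\cR$ be their barycenter with rapidly decreasing positive weights\footnote{This averaging, as well as the use of the equality case of Kirszbraun's argument in Step~2, adapts the study of optimal mappings in \cite{GK} to the set $\cR$.}. Then $E(f)\subset E(u)$ for all $u\in\cR$, and every set taut for $f$ is taut for $g$.

{\bf Step 2.}
Let us show that $f\in\cS^\circ$. Take $x\in E(f)$. The set $f(S(x,r))$ lies in no ball of radius less than $r$. Otherwise, for some $y\in Y$ and small $\delta>0$, the mapping equal to $f$ on $S(x,r)$ and to $y$ on $B(x,\delta)$ would be short. Extending it to $B(x,r)$ by Proposition~\ref{Kirsz} and inserting the result into $f$ equivariantly, we would obtain $u\in\cR$ with $x\notin E(u)$.

Consider the points $z\in S(x,r)$ with $d(f(x),f(z))=r$, and the unit vectors at $f(x)$ directed to the corresponding points $f(z)$. The convex hull of these vectors contains $0$, since otherwise a small displacement of the center $f(x)$ would give a smaller ball containing $f(S(x,r))$. Choose such points $z_i$, with vectors $w_i$, so that $\sum\lambda_iw_i=0$ and all $\lambda_i>0$. Let $v_i$ be the unit vector at $x$ directed to $z_i$. Since $f$ is short, the law of cosines gives $\langle v_i,v_j\rangle\le\langle w_i,w_j\rangle$. Hence,
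$$
0\le\Big|\sum\lambda_iv_i\Big|^2\le\Big|\sum\lambda_iw_i\Big|^2=0,
$$
and all these inequalities are equalities. Thus, the set $\{z_i\}$ is taut for $f$. As $z_i=x\cosh r+v_i\sinh r$, the point $x$ is a linear combination of the $z_i$ with positive coefficients.

Let $Q$ be a maximal taut set of $f$ containing $x$. It is closed and convex, and claim~(3) of Proposition~\ref{compar} shows that it contains all $z_i$. Hence, $x$ is not an extreme point of $Q$. Every point of $Q$ now lies on a nondegenerate taut segment, and so belongs to $E(f)$. The same argument applies to it, and therefore $Q$ has no extreme points. Since $Q$ is taut for $g$, Lemma~\ref{cores} yields $x\in Z$.

{\bf Step 3.}
Suppose that $h'\in\cS$ coincides with $f$ on $\{x\mid d(x,Z)<\delta\}$ for some $\delta>0$. We verify that $h'\in\cR$. Outside this neighborhood, $\Lip_xf\le1-\theta$ for some $\theta>0$. Fix $\mu\in(0;1)$. Given an invariant Lipschitz function $\alpha:X\to[0;1-\mu]$, put
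$$
u_\alpha(x)=(1-\alpha(x))f(x)\oplus\alpha(x)h'(x).
$$
In the neighborhood we have $u_\alpha=f$, and outside it
$$
\Lip_xu_\alpha\le1-\mu\theta+\Lip(\alpha)\,d(f,h').
$$
Thus, $u_\alpha\in\cS$ whenever $\Lip(\alpha)$ is small enough.

Take an invariant Lipschitz partition of unity $\chi_1,\dots,\chi_p$ with $\chi_j$ supported in $\Gamma B_j$, where $B_j$ are balls of radius $r$. For a large integer $L$ consider, in the lexicographic order of $(i,j)$, the functions
$$
\alpha=\frac{1-\mu}{L}\,(i+\chi_1+\dots+\chi_j),\qquad0\le i<L,\quad0\le j\le p.
$$
The mappings $u_\alpha$ form an $r$-chain from $f$ to $\mu f\oplus(1-\mu)h'$. By Step~1 the latter mapping lies in $\cR$, and it remains to let $\mu\to0$.

{\bf Step 4.}
Take any $h\in\cS$ with $c(h)=c(g)$, so that $h=f$ on $Z$. If $Z=\varnothing$, then Step~3 applies to $h$ directly. Assume that $Z\ne\varnothing$. Since $\cR$ is closed, we may replace $h$ by $\mu f\oplus(1-\mu)h$ and assume that $h\in\cS^\circ$.

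Given $\varepsilon>0$, choose $\theta\in(0;1)$ with $\Lip_xh\le1-\theta$ for $d(x,Z)\ge\varepsilon/2$, and put $\delta=\theta\varepsilon/4$. If $z\in Z$ and $d(y,Z)\ge\varepsilon$, then this bound holds on the last part of $[z,y]$ of length $\varepsilon/2$. Hence, $d(h(z),h(y))\le d(z,y)-2\delta$. For $x\in B(z,\delta)$ we infer that
$$
d(f(x),h(y))\le\delta+d(h(z),h(y))\le d(z,y)-\delta\le d(x,y).
$$
Thus, the mapping equal to $f$ where $d(\cdot,Z)<\delta$ and to $h$ where $d(\cdot,Z)\ge\varepsilon$ is short. Its Lipschitz constant equals $1$ because $Z$ contains a taut line. By Proposition~\ref{Kirsz} it extends to some $h'\in\cS$, and $h'\in\cR$ by Step~3. Finally, $h'=h$ on $Z$ and outside the $\varepsilon$-neighborhood of $Z$, so that $d(h,h')\le2\varepsilon$. Therefore, $h\in\cR$.
\end{proof}

\begin{lemma}\label{fiber}
Consider families $g:T\to\cF$ and $h:T\to\cS$ with $c(g_t)=c(h_t)$ for all $t$. There is a homotopy $H:T\times[0;1]\to\cS$ from $g$ to $h$ such that $c(H(t,s))=c(g_t)$ for all $s$, and $H(t,s)\in\cF$ for $s<1$.
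\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0;r_0]$ and put $r=\varepsilon$.

{\bf Step 1.}
There is a family $u$ which is $r$-linked to $g$ and satisfies $d(u,h)<\varepsilon$. Indeed, for each $t_0\in T$, Lemma~\ref{reach} gives an $r$-chain of single mappings $g_{t_0}=f^0,\dots,f^l$ with $d(f^l,h_{t_0})<\varepsilon/2$. Take $\Theta^i$ from Corollary~\ref{chain} for this chain and $\varepsilon/2$, and apply the mappings $\Theta^i_1(\cdot,f^i)$ in turn to the whole family $g$. The resulting family is $r$-linked to $g$. It is within $\varepsilon$ of $h$ at $t_0$, and so in a neighborhood of $t_0$. Finitely many of these neighborhoods cover $T$. Let $u$ be the barycenter of the corresponding families, with weights given by a subordinate partition of unity. Then $d(u,h)<\varepsilon$ by \eqref{contr}.

{\bf Step 2.}
An $r$-chain $g=u^0,\dots,u^l=u$ may go far from $h$. Replace it by the families
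$$
w^{i,j}=\tfrac{L-1-i}{L}\,g\oplus\tfrac1L\,u^j\oplus\tfrac iL\,u,\qquad0\le i<L,\quad0\le j\le l.
$$
Since $w^{i,l}=w^{i+1,0}$, they also form an $r$-chain from $g$ to $u$. For large $L$, inequality \eqref{contr} gives $d(w^{i,j},h)\le d(g,h)+2\varepsilon$.

Apply Corollary~\ref{chain} to the new chain, and concatenate the homotopies given by the mappings $\Theta_s$. Each of them consists of foldings and is stationary outside the orbit of a ball of radius $r$. Hence, it preserves the shift and moves mappings by at most $2r$. We obtain a homotopy in $\cF$ which preserves the shift, stays within $d(g,h)+5\varepsilon$ of $h$, and leads from $g$ to a family within $2\varepsilon$ of $h$.

{\bf Step 3.}
Repeat this construction for a sequence $\varepsilon_j\to0$, each time starting from the family just obtained, and place the $j$th homotopy on the interval $[1-2^{1-j};1-2^{-j}]$. For $j\ge2$ it stays within $2\varepsilon_{j-1}+5\varepsilon_j$ of $h$. Therefore, putting $H(t,1)=h_t$ gives a continuous homotopy.
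\end{proof}

It remains to vary the shift, which local changes cannot do.

\begin{lemma}\label{twist}
For every $f\in\cS^\circ$ there is $\eta>0$ with the following property. For each $g\in\cF$ with $d(g,f)<\eta$ there are foldings $g_v\in\cF$, depending continuously on $v\in\mathbb R^k$ with $|v|<\eta$, such that $c(g_v)=c(g)+v$.
\end{lemma}

\begin{proof}
By Lemma~\ref{cores} there is $\sigma\in(0;r_0]$ such that $d(\ell,Z\setminus\ell)>20\sigma$ for all free lines $\ell$. We change $g$ only in the $5\sigma$-neighborhoods of the free lines. Hence, it suffices to treat one line $\ell=\ell_i$ and $v\in\mathbb R$.

The stabilizer $\Gamma'$ of $\ell$ acts on it by translations. Denote by $\tau_v$ the isometry of $Y$ which translates the line $f(\ell)=g(\ell)$ by $v$ without rotation. It commutes with $\rho(\Gamma')$, and so $\tau_v\circ g$ is a $\Gamma'$-equivariant folding. We glue it to $g$ inside the shells
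$$
W(p,q)=\{x\in X\mid p\sigma\le d(x,\ell)\le q\sigma\},
$$
which are compact modulo $\Gamma'$. Choose $\theta>0$ with $\Lip_xf\le1-\theta$ on $W(1,9)$. Then
\begin{equation}\label{slack}
d(f(a),f(x))\le(1-\theta)\sigma\quad\text{for }a\in W(2,8)\text{ and }x\in S(a,\sigma).
\end{equation}
Put $\varepsilon=\theta\sigma/4$, and choose an $\varepsilon$-net $A$ in $W(2,8)$ consisting of finitely many $\Gamma'$-orbits. All pinnings below are $\Gamma'$-equivariant and have radius $\sigma$.

Starting from $\tau_v\circ g$, pin $a$ to $g(a)$ for all $a\in A$, one orbit at a time. For $(g,v)=(f,0)$ these pinnings change nothing, and \eqref{adm} holds strictly by \eqref{slack}. By continuity, there is $\eta\in(0;\varepsilon]$ such that they are all defined for $d(g,f)<\eta$ and $|v|<\eta$. By Remark~\ref{eqpin}, the result coincides with $g$ on $A$.

Now fix $g$, and cover $W(4,6)$ by finitely many $\Gamma'$-orbits of polytopes which lie in $W(3,7)$ and are taut for $g$. Continue by pinning $a$ to $g(a)$ for all their vertices $a$. This is possible. Indeed, the current mapping $u$ always coincides with $g$ on $A$, and so differs from $g$ by at most $2\varepsilon$ on $W(2,8)$. For $x\in S(a,\sigma)$ we therefore have
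$$
d(g(a),u(x))\le(1-\theta)\sigma+2\eta+2\varepsilon\le\sigma.
$$

The final folding $u_v$ depends continuously on $v$. It equals $\tau_v\circ g$ near $\ell$, and by claim~(2) of Proposition~\ref{compar} it equals $g$ on $W(4,6)$. Put $g_v=u_v$ on the $5\sigma$-neighborhood of $\ell$, extend equivariantly to the translates of this neighborhood, and put $g_v=g$ elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Put $I=c(\cF)\subset\mathbb R^k$. By a \emph{section} over a subset of $I$ we mean a continuous mapping $\Sigma$ of this subset into $\cF$ with $c\circ\Sigma={\rm id}$. For $f\in\cS^\circ$ we have
\begin{equation}\label{equiv}
c(f)\in I\quad\Longleftrightarrow\quad f\in\overline{\cF}.
\end{equation}
The implication from left to right follows from Lemma~\ref{fiber}. Conversely, apply Lemma~\ref{twist} to a folding $g$ with $d(g,f)<\eta$. Since $|c(g)-c(f)|<\eta$, it gives a section over a whole neighborhood of $c(f)$. By Lemma~\ref{reach}, every point of $I$ equals $c(f)$ for some $f\in\cS^\circ$. Thus, $I$ is open and admits local sections.

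(1) Take $f_0\in\cS^\circ$ with $c(f_0)\in I$, and any $h\in\cS$. The mappings $f_t=(1-t)f_0\oplus th$ lie in $\cS^\circ$ for $t\in[0;1)$. For them the left side of \eqref{equiv} is an open condition on $t$, and the right side is a closed one. Both hold for $t=0$, and hence for all $t\in[0;1)$. Letting $t\to1$, we find that $h\in\overline{\cF}$. Taking $h\in\cF$, we also see that $I$ is convex.

(2) Let us show that every compact subset of $I$ has a section over some neighborhood. Since local sections exist, it suffices to pass from two compact sets with this property to their union. Enlarge the two sets to compact neighborhoods $K_0$ and $K_1$, so that sections $\Sigma_0$ and $\Sigma_1$ are still defined over compact neighborhoods $L_0$ and $L_1$ of $K_0$ and $K_1$. Lemma~\ref{fiber} gives a homotopy $H$ in $\cF$ from $\Sigma_0$ to $\Sigma_1$ over $L_0\cap L_1$ which preserves the shift. The compact sets $K_0\setminus\operatorname{int}L_1$ and $K_1\setminus\operatorname{int}L_0$ are disjoint. Choose a continuous $\chi:\mathbb R^k\to[0;1]$ equal to $0$ near the first and to $1$ near the second. A section over $K_0\cup K_1$ is then given by $\Sigma_0$ near the first set, by $\Sigma_1$ near the second, and by $v\mapsto H(v,\chi(v))$ at the remaining points.

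Now take a family $g:T\to\cF$. The convex hull $K$ of $c(g(T))$ is a compact subset of $I$, and so there is a section $\Sigma$ over $K$. By Lemma~\ref{fiber}, $g$ is homotopic in $\cF$ to $\Sigma\circ c\circ g$. The latter family factors through the contractible set $K$.
\end{proof}

\section{Applications to mappings of hyperbolic manifolds and to proper actions}

The first statement of this section shows when the hypothesis $\cF\ne\varnothing$ of Theorem~\ref{main} is met.

\begin{theorem}\label{exist}
For a closed hyperbolic manifold $M=\Gamma\backslash\mathbb H^n$ and a homomorphism $\rho:\Gamma\to{\rm Isom}(\mathbb H^m)$, where $2\le n\le m$, the following are equivalent:
\begin{itemize}
\item[\rm(1)] there is an equivariant folding all of whose faces are compact;
\item[\rm(2)] there is an equivariant mapping $h$ with $\Lip(h)<1$;
\item[\rm(3)] $\sup_{\gamma\ne1}|\rho(\gamma)|/|\gamma|<1$.
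\end{itemize}
If $|\rho(\gamma)|\ne|\gamma|$ for all $\gamma\ne1$, then they are also equivalent to $\cF\ne\varnothing$.
\end{theorem}

\begin{remark}\label{remGKW}
It is proved in \cite{GKW} that every non-Fuchsian representation of a closed surface group in ${\rm PSL}_2(\mathbb R)$ is the holonomy of a folding of a suitably chosen hyperbolic structure, with creases along a geodesic lamination. In Theorem~\ref{exist} the hyperbolic structure is prescribed, the dimension is arbitrary, and the folding has finitely many faces modulo $\Gamma$.
\end{remark}

\begin{proof}
The equivalence of (2) and (3) is Proposition~\ref{GKcrit}. If (1) holds, then $Z=\varnothing$. Lemma~\ref{reach} gives $f\in\cS$ with $E(f)=\varnothing$, which implies (2).

If a folding has a noncompact face $P$, then $\Gamma_P$ is nontrivial and its elements satisfy $|\rho(\gamma)|=|\gamma|$. Thus, all faces of all foldings are compact both under condition (3) and under the hypothesis of the last assertion. It remains to deduce from (2) that $\cF\ne\varnothing$.

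Suppose that $\Lip(h)\le1-\theta$, where $\theta\in(0;1)$, and put $\varepsilon=\theta r_0/4$. Cover $X$ by the orbits of polytopes $P_1,\dots,P_p$ of diameter at most $\varepsilon$. Let $A$ be the set of vertices of all these polytopes and their translates, and put
$$
K_j=A\cup\Gamma P_1\cup\dots\cup\Gamma P_j.
$$
We construct short equivariant mappings $f_j:K_j\to Y$ such that $f_j=h$ on $A$ and $K_j$ is a locally finite union of polytopes taut for $f_j$. Put $f_0=h|_A$.

Given $f_{j-1}$, consider its finitely many taut polytopes which lie at distance at most $r_0$ from $P_j$. By Theorem~\ref{BrehmThm}, some folding $\varphi$ of a large polytope containing them and $P_j$ coincides with $f_{j-1}$ at their vertices. By Proposition~\ref{compar}, it coincides with $f_{j-1}$ on these polytopes. Extend $f_{j-1}$ to $P_j$ by $\varphi$, and to $\Gamma P_j$ by equivariance. Distinct translates of $P_j$ are more than $r_0$ apart. Therefore, the extension $f_j$ is well defined and does not increase any distance which is at most $r_0$.

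Each $x\in K_j$ is within $\varepsilon$ of $A$, and so $d(f_j(x),h(x))\le2\varepsilon$. For $d(x,y)>r_0$ this gives
$$
d(f_j(x),f_j(y))\le(1-\theta)d(x,y)+4\varepsilon\le d(x,y).
$$
Thus, $f_j$ is short, and $f_p\in\cF$.
\end{proof}

We now pass to mappings of manifolds, with the topology of uniform convergence.

\begin{theorem}\label{manif}
Let $M$ be a closed hyperbolic manifold and $N$ a complete hyperbolic manifold with $2\le\dim M\le\dim N$. Two isometric foldings $M\to N$ can be deformed into each other through foldings if and only if they are homotopic.

Moreover, suppose that a homotopy class $\cH$ of continuous mappings $M\to N$ contains a folding, which is the case if it contains a mapping with Lipschitz constant less than~$1$. Then:
\begin{itemize}
\item[\rm(1)] the inclusion of the set of foldings in $\cH$ into $\cH$ is a weak homotopy equivalence;
\item[\rm(2)] every short mapping in $\cH$ is a uniform limit of foldings.
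\end{itemize}
\end{theorem}

\begin{proof}
Write $N=\Gamma_N\backslash Y$, and let $\rho:\Gamma\to\Gamma_N$ be induced by a lift of some mapping in $\cH$. The space $\cC$ contracts along segments to this lift, and homotopies in $\cH$ lift to $\cC$. Hence, passing to quotients maps $\cC$ onto $\cH$. Two elements of $\cC$ have the same image exactly when they differ by an element of the centralizer of $\rho(\Gamma)$ in $\Gamma_N$. Since $\Gamma_N$ acts freely and properly discontinuously on $Y$, the projection $\cC\to\cH$ is a covering.

The preimages of the set of foldings and of the set of short mappings are $\cF$ and $\cS$. If $\cF\neq\varnothing$, then by Theorem~\ref{main} it is dense in $\cS$ and weakly contractible. This gives (2), and comparison of the homotopy sequences of the covering and of its restriction to $\cF$ gives (1). The first assertion of the theorem follows from (1), and the existence statement from Theorem~\ref{exist}.
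\end{proof}

\begin{example}
In contrast with Theorem~\ref{BrehmThm}, the presence of a short mapping does not guarantee that of a folding. Let $N$ be a quasi-Fuchsian $3$-manifold, and let $M$ be a boundary component of its convex core with the intrinsic hyperbolic metric. Assume that the bending lamination crosses every closed geodesic of $M$. Then $|\rho(\gamma)|<|\gamma|$ for all $\gamma\ne1$. The inclusion $M\to N$ is short, and its lift preserves distances along the leaves. Every mapping in $\cC$ is at finite distance from this lift, and so none has Lipschitz constant less than $1$. By Theorem~\ref{exist}, the inclusion is not homotopic to a folding.
\end{example}

\begin{remark}
We do not decide whether a folding exists when the supremum in \eqref{ratio} equals $1$ and is attained. The classification of foldings in Theorems \ref{main} and \ref{manif} covers this case as well.
\end{remark}

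Finally, Theorem~\ref{exist} and Proposition~\ref{GKcrit} give a polyhedral criterion for properness. For $n=2$ the quotients in question are closed anti-de Sitter $3$-manifolds.

\begin{corollary}
Consider a closed hyperbolic manifold $\Gamma\backslash\mathbb H^n$ and a homomorphism $\rho:\Gamma\to{\rm PO}(n,1)$ with $|\rho(\gamma)|<|\gamma|$ for at least one $\gamma$. The action
$$
\gamma\cdot\xi=\rho(\gamma)\,\xi\,\gamma^{-1}
$$
of $\Gamma$ on ${\rm PO}(n,1)$ is properly discontinuous if and only if there is a $\rho$-equivariant isometric folding $\mathbb H^n\to\mathbb H^n$ with compact faces. Such a folding is unique up to deformation.
\end{corollary}

\end{document}
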